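\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\demo}{\hfill$\triangle$}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathsf{\Lambda}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\title{\sf Multisymplectic structures of prescribed degree\\ for Lie systems}
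\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lie system on an $n$-dimensional manifold is \emph{locally automorphic} when a basis of its Vessiot--Guldberg Lie algebra is a frame. Gr\`acia, de Lucas, Mu\~noz-Lecanda, and Vilari\~no showed that such a system is multisymplectic relative to a volume form. This work determines, for every locally automorphic Lie system on a simply connected manifold, all the degrees $k\geq3$ of its compatible multisymplectic forms. Equivalently, we classify the real Lie algebras with a closed nondegenerate $k$-form. For $4\leq k\leq n-2$ the only Lie algebras without one are the sums of a Heisenberg algebra of dimension at least $2k+1$ and an Abelian one. For $k=3$ there are two exceptional families. We also classify the Lie algebras with an exact nondegenerate $k$-form, $3\leq k\leq n-2$, and we apply our methods to diagonal prolongations of arbitrary Lie systems.
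\end{abstract}

\section{Introduction}

A \emph{Lie system} is a $t$-dependent vector field whose values lie in a finite-dimensional Lie algebra of vector fields, called a \emph{Vessiot--Guldberg Lie algebra}. These are the systems of ordinary differential equations that possess a superposition rule \cite{CGM07,CL11}. Gr\`acia, de Lucas, Mu\~noz-Lecanda, and Vilari\~no \cite{GLMV} introduced \emph{multisymplectic Lie systems}, for which this Lie algebra consists of Hamiltonian vector fields of a closed nondegenerate $k$-form. They used that form to produce invariant tensors and superposition rules. A reduction theory was later developed in \cite{LGRRV}.

The existence theory of \cite{GLMV} concerns \emph{locally automorphic} Lie systems, which are locally modelled on a Lie group acting on itself. Their invariant forms are described in \cite[Theorem 4.9]{GLMV}. In particular, there is a compatible volume form, which is explicit in the unimodular case \cite[Corollary 4.12]{GLMV}. In lower degrees, a three-form is found for one control system on $\R^5$. It is suggested at the end of \cite[Section 4]{GLMV} that suitable Chevalley--Eilenberg cocycles should be nondegenerate, but the question of when this happens is left open.

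The same question arises for left-invariant forms on Lie groups. In degree two it is the classical problem of symplectic Lie algebras, where obstructions abound: no semisimple Lie algebra is symplectic \cite{Chu}, and classifications concern special classes, see e.g.\ \cite{ABDGH,RG}. In degree three, the Cartan form of a semisimple Lie algebra is nondegenerate \cite[Example 3.6]{RW}, and further examples are given by Shafiee and Aminizadeh \cite{SA}. Madsen and Swann \cite{MS} describe homogeneous multisymplectic manifolds in terms of orbits of cocycles. We know of no earlier classification valid for all Lie algebras in a degree $3\leq k\leq n-2$, where $n$ is the dimension.

The first aim of this paper is to obtain one in all these degrees (Theorem \ref{th:closed}). For $k\geq4$, the only Lie algebras without a closed nondegenerate $k$-form are $\h_{2m+1}\oplus\R^s$ with $m\geq k$, where $\h_{2m+1}$ is the Heisenberg algebra. For $k=3$, the exceptions are certain almost Abelian Lie algebras, singled out by their eigenvalues, and certain two-step nilpotent ones, singled out by their third cohomology. Since $(n-1)$-forms are always degenerate, this settles every degree except the symplectic one, which we do not treat.

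Next, we determine when the form can be chosen to have an invariant potential (Theorem \ref{th:exact}). The two classifications together show that, outside the exceptions of the first, a locally automorphic Lie system on a simply connected manifold is multisymplectic in every degree $3\leq k\leq n-2$, with \emph{globally} Hamiltonian vector fields (Theorem \ref{th:main}). For sufficiently large diagonal prolongations of an arbitrary Lie system there are locally no exceptions at all (Corollary \ref{cor:prol}).

Our method is to assume that all cocycles, or all coboundaries, are degenerate and to differentiate the kernel of a generic one. This device comes from the theory of spaces of matrices of bounded rank \cite{EH,Fl}, and it also underlies the Duflo--Vergne theorem \cite{DV}. Here it shows that a vector $v$ of the kernel has very few contractions with coboundaries. Cartan's formula then forces $\R v$ to be an ideal, apart from one case in degree three, and the Lie algebra can be reconstructed from there.

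The paper is organised in the following way. Section 2 fixes the notation and reduces the problem to algebra. Section 3 presents the exceptional examples and states the classification. Section 4 proves it in degrees $k\geq4$, and Section 5 in degree three. Section 6 deals with non-transitive systems and diagonal prolongations. Section 7 collects our conclusions, and the Appendix proves two rank estimates.

\section{Basic concepts and notation}

Vector spaces and Lie algebras are real and finite-dimensional, and manifolds are smooth and connected. The annihilator of a subspace $E_0$ is written $E_0^\circ$. The \emph{kernel} of an alternating form $\omega$ is $\ker\omega=\{v\mid\iota_v\omega=0\}$, and $\omega$ is \emph{nondegenerate} if $\ker\omega=0$. Forms on $E/\R v$ are identified with forms on $E$ killed by $\iota_v$.

\subsection{Forms on Lie algebras}\label{sec:forms}

Let $U$ be a vector space. An endomorphism $A$ of $U$ induces the derivation $D_A$ of $\La U^*$ with $D_A\xi=-\xi\circ A$ for $\xi\in U^*$. A skew-symmetric bilinear map $b\colon U\times U\to U$ induces the antiderivation $\delta_b$ with $\delta_b\xi=-\xi\circ b$. For $\nu\in U^*$ we put $b_\nu(x,y)=\nu(x)y-\nu(y)x$, so that
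\begin{equation}\label{eq:bnu}
\delta_{b_\nu}\zeta=-j\,\nu\wedge\zeta,\qquad\forall\zeta\in\La^jU^*.
\end{equation}

From now on, $\g$ is a Lie algebra of dimension $n$ with centre $\z$ and derived algebra $\g'$. Its Chevalley--Eilenberg differential is $d=\delta_{[\cdot,\cdot]}$. The spaces of closed and exact $k$-forms are $Z^k=Z^k(\g)$ and $B^k=B^k(\g)$. Cartan's formula reads $\iota_vd+d\iota_v=D_{\ad_v}$.

Two families will appear repeatedly. For an endomorphism $A$ of a vector space $\ab$, the \emph{almost Abelian} Lie algebra $\g_A=\R e\oplus\ab$ is given by $[\ab,\ab]=0$ and $[e,x]=Ax$. We allow $A=0$. The \emph{extended Heisenberg algebras} are the $\h_{2m+1}\oplus\R^s$ with $m\geq1$ and $s\geq0$.

Suppose that $\g'=\R v\neq0$, and write $[x,y]=\Omega(x,y)v$. If $v$ is central, then $\g$ is extended Heisenberg. Otherwise $\lambda=\Omega(\cdot,v)\neq0$, and the Jacobi identity gives $\lambda\wedge\Omega=0$. Then $\Omega$ has rank two and $\g\simeq\mathfrak{aff}\oplus\R^{n-2}$, where $\mathfrak{aff}$ is the non-Abelian Lie algebra of dimension two. This Lie algebra is almost Abelian.

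\subsection{Locally automorphic Lie systems}

As in \cite{GLMV}, a Lie system is written $(N,X,V)$, where $N$ is an $n$-dimensional manifold and $V$ is a Vessiot--Guldberg Lie algebra of $X$. It is \emph{locally automorphic} if the evaluation map $V\to\mathrm{T}_xN$ is bijective for all $x\in N$. A differential form $\Theta$ is \emph{invariant} if $\mathcal{L}_Y\Theta=0$ for all $Y\in V$. It is \emph{multisymplectic} if it is closed and pointwise nondegenerate. An invariant multisymplectic form is called \emph{compatible}. The forms $\iota_Y\Theta$, $Y\in V$, are then closed. If they are exact, the elements of $V$ are \emph{globally Hamiltonian} and $(N,\Theta,X)$ is a multisymplectic Lie system.

The first part of the next result is essentially \cite[Theorem 4.9]{GLMV}.

\begin{proposition}\label{prop:dict}
Let $(N,X,V)$ be locally automorphic with $N$ simply connected. Fix $x\in N$ and identify $\mathrm{T}_xN$ with $\g=V$.
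\begin{enumerate}
\item The map $\Theta\mapsto\Theta_x$ is a bijection from the invariant forms onto $\La\g^*$, and $(d\Theta)_x=-d(\Theta_x)$. An invariant form $\Theta$ is multisymplectic if and only if $\Theta_x$ is closed and nondegenerate.
\item Let $\Theta$ be a compatible $k$-form. If $\Theta_x\in B^k$, or $k=3$, or $\g$ is solvable, then all elements of $V$ are globally Hamiltonian.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G$ be the simply connected Lie group with Lie algebra $\g$. The $\g$-valued one-form $\kappa$ defined by $\kappa(Y)=Y$ for $Y\in V$ satisfies the Maurer--Cartan equation. As $N$ is simply connected, $\kappa$ is the pull-back of the left Maurer--Cartan form by a map $\phi\colon N\to G$ sending $x$ to the unit \cite[Ch.~3]{Sh}. This map is a local diffeomorphism relating $V$ to the left-invariant vector fields. Hence right-invariant forms pull back to invariant forms. These are all the invariant forms, since the flows of $V$ act transitively on $N$ and so an invariant form is determined by its value at $x$. On right-invariant forms the exterior derivative is minus the Chevalley--Eilenberg differential. This proves the first statement.

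If $\Theta=d\eta$ with $\eta$ invariant, then $\iota_Y\Theta=-d\iota_Y\eta$. In any case, $\iota_Y\Theta$ is the pull-back of a closed $(k-1)$-form on $G$. It remains to recall that $H^2(G,\R)=0$, and that $G$ is diffeomorphic to $\R^n$ when $\g$ is solvable.
\end{proof}

\subsection{Linear spaces of degenerate forms}

Let $L\subset\mathrm{Hom}(E,F)$ be a linear subspace without injective elements. We call $f\in L$ \emph{regular} if $\dim\ker f$ is minimal on $L$, and we call $(f,v)$ a \emph{regular pair} if moreover $0\neq v\in\ker f$. Regular elements form a dense open subset of $L$. Thus, if some element of $L$ is injective on a given subspace of $E$, then so is some regular element. The following is a variant of a standard lemma on spaces of matrices of bounded rank (cf.\ \cite{EH,Fl}).

\begin{lemma}\label{lem:var}
Let $(f,v)$ be a regular pair and let $T=\{w\in E\mid f(w)\in Lv\}$. Then
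\[
Lv=f(T),\qquad \dim Lv=\dim T-\dim\ker f .
\]
For every $w\in T$ there is a smooth curve of regular pairs $(f_t,v_t)$ with $(f_0,v_0)=(f,v)$ and $\dot v_0=w$. In particular, if a subspace $E_0$ contains the vectors of all regular pairs near $(f,v)$, then $T\subset E_0$ and $\dim Lv\leq\dim E_0-1$.
\end{lemma}

\begin{proof}
Let $h\in L$. For small $t$ the maps $f_t=f+th$ are regular, so their kernels form a smooth vector bundle. Let $v_t$ be a section with $v_0=v$. Differentiating $f_t(v_t)=0$ gives $f(\dot v_0)=-h(v)$. Hence $Lv\subset f(E)$, which yields both equalities. Given $w\in T$, choose $h$ with $h(v)=-f(w)$. Then $w-\dot v_0\in\ker f$. Take a section $u_t$ with $u_0=w-\dot v_0$ and replace $v_t$ by $v_t+tu_t$.
\end{proof}

We apply this to subspaces $L\subset\La^kE^*$ by viewing $\omega$ as the map $w\mapsto\iota_w\omega$. The first equality then reads $\iota_vL=\iota_T\omega$. Statement 1 of the next lemma is well known (see \cite{Ma,RW}).

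\begin{lemma}\label{lem:exist}
Let $E=\R e\oplus H$ have dimension $n$, let $\alpha\in H^\circ$ satisfy $\alpha(e)=1$, and let $3\leq k\leq n-2$.
\begin{enumerate}
\item There is a nondegenerate $k$-form on $E$.
\item For $\sigma\in\La^{k-1}H^*$, the form $\alpha\wedge\sigma$ is nondegenerate if and only if $\sigma$ is nondegenerate on $H$. Such a $\sigma$ exists unless $k=3$ and $n$ is even.
\item If $n$ is even and $0\neq\tau\in\La^3H^*$, then $\alpha\wedge\sigma+\tau$ is nondegenerate for some $\sigma\in\La^2H^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
If statement 1 failed, Lemma \ref{lem:var} with $L=\La^kE^*$ would give $\binom{n-1}{k-1}\leq n-1$, which is false. For $c\in\R$, $x\in H$, and $\tau\in\La^kH^*$, one has
\begin{equation}\label{eq:contr}
\iota_{ce+x}(\alpha\wedge\sigma+\tau)=(c\sigma+\iota_x\tau)-\alpha\wedge\iota_x\sigma .
\end{equation}
This and statement 1, applied to $H$, give statement 2. For statement 3, choose $x_0\in H$ with $\iota_{x_0}\tau\neq0$. Since $H/\R x_0$ has even dimension $n-2\geq4$, there is a $\sigma$ with kernel $\R x_0$ in $H$ that is not proportional to $\iota_{x_0}\tau$. Then (\ref{eq:contr}) vanishes only for $c=0$ and $x=0$.
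\end{proof}

\begin{lemma}\label{lem:biv}
Let $\dim E=n\geq5$ and let $L\subset\La^{n-2}E^*$ be a subspace of degenerate forms. Then $\dim L\leq n-1$. Moreover, either $\iota_vL=0$ for some $v\neq0$, or there is a three-dimensional subspace $F\subset E$ with $\dim\iota_vL=1$ for all non-zero $v\in F$.
\end{lemma}

\begin{proof}
A volume form identifies $(n-2)$-forms with bivectors $P$, and $\iota_v$ with $P\mapsto\pm v\wedge P$. Thus $L$ becomes a linear space of decomposable bivectors. The planes of any two of its non-zero elements intersect non-trivially. So all these planes contain a common line $\R v$, or they all lie in a three-dimensional space $F$. Hence $L\subset v\wedge E$ for some $v\neq0$, or $L=\La^2F$.
\end{proof}

The next two estimates are proved in the Appendix.

\begin{lemma}\label{lem:A}
Let $\dim U=q\geq4$, let $A\neq0$ be an endomorphism of $U$, and let $2\leq j\leq q-2$. Then $R=\dim D_A\La^jU^*$ is at least two, and one of the following holds:
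\begin{enumerate}
\item[(a)] $A=\alpha\otimes u$ has rank one and $D_A\La^jU^*=\alpha\wedge\La^{j-1}\langle u\rangle^\circ$, so that $R=\binom{q-2}{j-1}$ if $\alpha(u)=0$ and $R=\binom{q-1}{j-1}$ otherwise;
\item[(b)] $R\geq\binom{q-1}{j}$;
\item[(c)] $R\geq2\left[\binom{q-4}{j-1}+\binom{q-4}{j-2}+\binom{q-4}{j-3}\right]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:b}
Let $\dim U=q$, let $b\colon U\times U\to U$ be a non-zero skew-symmetric bilinear map, and let $1\leq j\leq q-2$. Then $\dim\delta_b\La^jU^*\geq\binom{q-3}{j-1}$.
\end{lemma}

\section{Degrees of locally automorphic Lie systems}

\subsection{Examples: two control systems}

\begin{example}\label{ex:heis}
Consider the control system on $\R^{2m+1}$ given by
\[
\frac{dx_i}{dt}=a_i(t),\qquad\frac{dy_i}{dt}=b_i(t),\qquad\frac{dz}{dt}=\sum_{l=1}^mb_l(t)x_l,\qquad i=1,\ldots,m.
\]
It is locally automorphic relative to the Lie algebra $V\simeq\h_{2m+1}$ spanned by the vector fields $\partial_{x_i}$, $\partial_{y_i}+x_i\partial_z$, and $\partial_z$. The next proposition shows that it has no compatible form of degree $k\leq m$.\demo
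\end{example}

\begin{proposition}\label{prop:heis}
Let $\g=\h_{2m+1}\oplus\R^s$. If $2\leq k\leq m$, every closed $k$-form is degenerate. If $k>m$ and $3\leq k\leq n-3$, some closed $k$-form is nondegenerate.
\end{proposition}

\begin{proof}
Write $\g=\R e\oplus H$ with $\g'=\R e$, and let $\alpha$ be as in Lemma \ref{lem:exist}. The elements of $H^*$ are closed, and $d\alpha=\Omega=\sum_{i=1}^mp_i\wedge q_i$, where the $p_i,q_i$ are part of a basis of $H^*$. Thus a $k$-form $\alpha\wedge\sigma+\tau$, with $\sigma,\tau\in\La H^*$, is closed if and only if $\Omega\wedge\sigma=0$.

By the linear Lefschetz theorem \cite[Proposition 1.2.30]{Hu}, multiplication by $\Omega$ is injective on $\La^i\langle p_1,\ldots,q_m\rangle$ for $i<m$. Hence it is injective on $\La^{k-1}H^*$ if $k\leq m$, and then $e$ lies in the kernel of every closed $k$-form.

Let $k>m$ and $3\leq k\leq n-3$. Choose a decomposable $\sigma\neq0$ divisible by $p_1\wedge\ldots\wedge p_m$, so that $\Omega\wedge\sigma=0$. Choose a nondegenerate $k$-form $\tau$ on $H$. The proper subspace $\iota_H\tau\subset\La^{k-1}H^*$ misses some decomposable form, so after moving $\tau$ by $\mathrm{GL}(H)$ we may assume that $\sigma\notin\iota_H\tau$. By (\ref{eq:contr}), $\alpha\wedge\sigma+\tau$ is nondegenerate.
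\end{proof}

\begin{example}\label{ex:aff}
Let $A$ be a square matrix of order $n-1$. The system on $\R\times\R^{n-1}$ given by
\[
\frac{ds}{dt}=b_0(t),\qquad\frac{dx}{dt}=-b_0(t)Ax+b(t)
\]
is locally automorphic relative to the Lie algebra $V\simeq\g_A$ spanned by $\partial_s-\sum_i(Ax)_i\partial_{x_i}$ and the $\partial_{x_i}$. For even $n$, the existence of a compatible three-form depends on the spectrum of $A$, as we now show.\demo
\end{example}

Let $\mu_1,\ldots,\mu_{n-1}$ be the complex eigenvalues of $A$, repeated according to their multiplicities. We call $A$ \emph{non-resonant} if $\mu_i+\mu_j+\mu_l\neq0$ whenever $i<j<l$.

\begin{proposition}\label{prop:aa}
Let $3\leq k\leq n-2$. Every closed $k$-form on $\g_A$ is degenerate if and only if $k=3$, $n$ is even, and $A$ is non-resonant.
\end{proposition}

\begin{proof}
Let $\alpha\in\ab^\circ$ satisfy $\alpha(e)=1$. Then $d\alpha=0$ and $d\tau=\alpha\wedge D_A\tau$ for $\tau\in\La\ab^*$. Therefore
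\begin{equation}\label{eq:aa}
Z^k=\left(\alpha\wedge\La^{k-1}\ab^*\right)\oplus\ker\left(D_A|_{\La^k\ab^*}\right),\qquad B^k=\alpha\wedge D_A\La^{k-1}\ab^*.
\end{equation}
The eigenvalues of $D_A$ on $\La^3\ab^*$ are the numbers $-(\mu_i+\mu_j+\mu_l)$ with $i<j<l$. Now apply Lemma \ref{lem:exist}.
\end{proof}

\subsection{The classification and its consequences}

The following two theorems are proved in Sections \ref{sec:high} and \ref{sec:three}.

\begin{theorem}\label{th:closed}
Let $\g$ be a real Lie algebra of dimension $n$ and let $3\leq k\leq n-2$. Then $\g$ has no closed nondegenerate $k$-form if and only if one of the following holds:
\begin{enumerate}
\item[(C1)] $\g\simeq\h_{2m+1}\oplus\R^s$ with $m\geq k$;
\item[(C2)] $k=3$, $n$ is even, and $\g\simeq\g_A$ with $A$ non-resonant;
\item[(C3)] $k=3$, $\g'$ is central and of odd dimension, and $H^3(\g)$ is spanned by products of classes of degree one.
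\end{enumerate}
\end{theorem}

The last condition in (C3) means that $Z^3=B^3+\La^3(\g')^\circ$. By the K\"unneth formula and the proof of Proposition \ref{prop:heis}, (C3) holds, for instance, for any direct sum of an odd number of Heisenberg algebras of dimension at least seven.

\begin{theorem}\label{th:exact}
Let $\g$ be a real Lie algebra of dimension $n\geq5$. For $4\leq k\leq n-2$, it has no exact nondegenerate $k$-form if and only if one of the following holds:
\begin{enumerate}
\item[(E1)] $\g$ is Abelian, or extended Heisenberg, or $\g\simeq\g_A$ with $A=\operatorname{diag}(1,\ldots,1,2-k)$;
\item[(E2)] $k=4$, $n$ is odd, and $\g\simeq\mathfrak{aff}\oplus\R^{n-2}$.
\end{enumerate}
It has no exact nondegenerate three-form if and only if one of the following holds:
\begin{enumerate}
\item[(E3)] $\dim\z>\dim\g'$, or $\z=\g'$ and this space has odd dimension;
\item[(E4)] $\g$ is almost Abelian and $n$ is even;
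\item[(E5)] $\g\simeq\g_A$, where $A^2=c\,\Id$ with $c\neq0$, and some complex eigenvalue of $A$ has odd multiplicity.
\end{enumerate}
\end{theorem}

In terms of Lie systems, we obtain our main result.

\begin{theorem}\label{th:main}
Let $(N,X,V)$ be a locally automorphic Lie system and let $3\leq k\leq n-2$.
\begin{enumerate}
\item If $V$ satisfies one of (C1)--(C3), no non-empty open subset of $N$ carries a compatible multisymplectic $k$-form.
\item If $V$ satisfies none of them and $N$ is simply connected, there is a multisymplectic $k$-form $\Theta$ on $N$ for which all elements of $V$ are globally Hamiltonian. Thus $(N,\Theta,X)$ is a multisymplectic Lie system of degree $k$. One can take $\Theta=d\eta$ with $\eta$ invariant if and only if $V$ is not an exception of Theorem \ref{th:exact} in degree $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
For statement 1, apply Proposition \ref{prop:dict} and Theorem \ref{th:closed} on a small ball. For statement 2, choose a nondegenerate $\Theta_x\in Z^k$, exact if possible. If it is not exact, then $k=3$, or $V$ satisfies (E1) or (E2) and is therefore solvable. All the claims now follow from Proposition \ref{prop:dict} and Theorem \ref{th:exact}.
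\end{proof}

All the Lie algebras in (C1)--(C3) have an Abelian derived algebra. This gives the first of the following corollaries.

\begin{corollary}
Let $(N,X,V)$ be locally automorphic with $N$ simply connected. If $[V,V]$ is not Abelian, e.g.\ if $V$ is not solvable, then $X$ is a multisymplectic Lie system of every degree $3\leq k\leq n-2$.
\end{corollary}

\begin{corollary}
Let $n\geq5$ and $2\leq k<n$. All locally automorphic Lie systems on simply connected $n$-dimensional manifolds have a compatible multisymplectic $k$-form if and only if $n/2\leq k\leq n-2$ and $(n,k)\neq(6,3)$.
\end{corollary}

\begin{proof}
Every Lie algebra arises from such a system on its simply connected Lie group. Forms of degree $n-1$ are degenerate. For $k<n/2$, Proposition \ref{prop:heis} excludes $\h_{2k+1}\oplus\R^{n-2k-1}$. For $(n,k)=(6,3)$, Proposition \ref{prop:aa} excludes $\g_{\Id}$. In the remaining cases, either $k\geq4$ and (C1) cannot hold, or $(n,k)=(5,3)$ and Proposition \ref{prop:n-2} below applies.
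\end{proof}

\begin{remark}
Simple connectedness cannot be omitted. Take $A=\Id$ and $s\in\R/\mathbb{Z}$ in Example \ref{ex:aff}. In an invariant form, the coefficient of a monomial with $j$ factors $dx_i$ is a periodic function $f(s)$ with $f'=jf$. So there is no non-zero invariant form of degree $k\geq2$.
\end{remark}

\section{Generic kernels and forms of degree at least four}\label{sec:high}

In this section and the next, $3\leq k\leq n-2$. Closed forms of the top degree in this range are dealt with by counting dimensions.

\begin{proposition}\label{prop:n-2}
Every Lie algebra of dimension $n\geq5$ has a closed nondegenerate $(n-2)$-form.
\end{proposition}

\begin{proof}
One has $\dim Z^{n-2}\geq\binom n2-n>n-1$. Apply Lemma \ref{lem:biv}.
\end{proof}

\subsection{Contractions of exact forms}

For $0\neq v\in\g$, put $U=\g/\R v$ and let $A_v$ be the endomorphism of $U$ induced by $\ad_v$. By Cartan's formula,
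\begin{equation}\label{eq:DA}
D_{A_v}\La^{k-1}U^*=\iota_vd\La^{k-1}U^*\subset\iota_vB^k.
\end{equation}
One has $A_v=0$ if and only if $\R v$ is an ideal. In that case $v$ belongs to
\[
W_\lambda=\{w\in\g\mid[x,w]=\lambda(x)w,\ \forall x\in\g\}
\]
for a unique $\lambda\in\g^*$, its \emph{weight}. The weight vanishes on $\g'$. It also vanishes on $W_\lambda$, because $[w,w]=0$. For $w\in W_\lambda$ one has $D_{\ad_w}=\lambda\wedge\iota_w$, whence
\begin{equation}\label{eq:shift}
\iota_w\circ(d-c\lambda\wedge)=-(d-(c+1)\lambda\wedge)\circ\iota_w,\qquad\forall c\in\R.
\end{equation}
Taking $c=0$ and using (\ref{eq:bnu}), we get, for $0\neq v\in W_\lambda$,
\begin{equation}\label{eq:Db}
\iota_vB^k=(d-\lambda\wedge)\La^{k-2}U^*=\delta_b\La^{k-2}U^*,\qquad b=[\cdot,\cdot]+\tfrac1{k-2}\,b_\lambda\ \text{ on }U.
\end{equation}

\begin{lemma}\label{lem:rec}
Let $\lambda\neq0$, let $W_0\subset W_\lambda$ be a non-zero subspace, and let $c>0$. If $[x,y]+c\,b_\lambda(x,y)\in W_0$ for all $x,y\in\g$, then $\g\simeq\g_A$, where $A$ equals $1$ on $W_0$ and $-c$ on a complement.
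\end{lemma}

\begin{proof}
The ideal $\ab=\ker\lambda$ contains $W_0$ and satisfies $[\ab,W_0]=0$. If $\lambda(e)=1$, then $\ad_e$ acts as $1$ on $W_0$ and as $-c$ on $\ab/W_0$. So $\ab=W_0\oplus W_1$ with $\ad_e=-c$ on $W_1$. Since $-2c$ is not an eigenvalue of the derivation $\ad_e$, one has $[W_1,W_1]=0$.
\end{proof}

\begin{lemma}\label{lem:common}
For $3\leq k\leq n-2$, there is a $v\neq0$ with $\iota_vB^k=0$ if and only if $\g$ is one of the Lie algebras listed in (E1).
\end{lemma}

\begin{proof}
By (\ref{eq:DA}), (\ref{eq:Db}), and Lemmas \ref{lem:A} and \ref{lem:b}, the equality $\iota_vB^k=0$ holds if and only if $A_v=0$ and $b=0$. For $\lambda=0$ this means that $\g'\subset\R v\subset\z$. For $\lambda\neq0$, Lemma \ref{lem:rec} with $W_0=\R v$ and $c=1/(k-2)$ gives, after rescaling $e$, the last Lie algebra in (E1). Conversely, in that Lie algebra an eigenvector $v$ of eigenvalue $2-k$ satisfies $A_v=0$ and $b=0$.
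\end{proof}

\subsection{The kernel of a regular form}

\begin{proposition}\label{prop:ideal}
Let $3\leq k\leq n-3$, and let $L$ be $B^k$ or $Z^k$. Assume that all elements of $L$ are degenerate, and let $(\omega,v)$ be a regular pair. Then either $\R v$ is an ideal, or $k=3$ and $A_v$ has rank one.
\end{proposition}

\begin{proof}
Put $A=A_v$, $q=n-1\geq5$, and $j=k-1$, so that $2\leq j\leq q-3$. The form $\omega$ lies in $\La^kU^*$, and Cartan's formula gives $D_A\omega=0$. By (\ref{eq:DA}) and Lemma \ref{lem:var},
\begin{equation}\label{eq:incl}
D_A\La^jU^*\subset\iota_U\omega,\qquad\text{so that}\qquad R=\dim D_A\La^jU^*\leq q.
\end{equation}
Assume that $A\neq0$. We go through the cases of Lemma \ref{lem:A}. Case (b) is impossible, since $\binom{q-1}{j}\geq\binom{q-1}{2}>q$.

In case (a) we must exclude $j\geq3$. Then $q\geq6$ and $\binom{q-1}{j-1}>\binom{q-2}{j-1}\geq\binom{q-2}{2}\geq q$. Hence $\alpha(u)=0$, $R=q$, and the inclusion in (\ref{eq:incl}) is an equality. Now $\iota_u$ kills $\iota_U\omega$, so $\iota_u\omega=0$ and $\dim\iota_U\omega<q$. This is a contradiction.

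In case (c), $j\geq3$ would give $R\geq2(q-2)>q$. So $j=2$ and $2q-6\leq R\leq q$, which leaves $q=6$ and $q=5$.

Let $q=6$. Then $D_A\La^2U^*=\iota_U\omega$, and $\omega$ is nondegenerate on $U$. For $x\neq0$, the two-form $\iota_x\omega$ on the five-dimensional space $U/\R x$ is degenerate. So $\omega(x,y,\cdot)=0$ for some $y$ with $x\wedge y\neq0$. Thus $D_A\La^2U^*$ annihilates $x\wedge y$, that is, $Ax\wedge y+x\wedge Ay=0$. It follows that $Ax\in\langle x,y\rangle$, and therefore $\omega(x,Ax,\cdot)=0$ for all $x$. Polarising, $\omega(Ax,y,\cdot)=\omega(x,Ay,\cdot)$ for all $x,y$. Hence $0=(D_A\omega)(x,y,z)=-3\omega(Ax,y,z)$ and $A=0$, a contradiction.

Let $q=5$. As $\dim\iota_U\omega\geq4$, the form $\omega$ is not decomposable, so it is dual to a bivector of rank four. Hence $\omega=\alpha\wedge\sigma$, where $\R\alpha=\{\xi\in U^*\mid\xi\wedge\omega=0\}$. From $D_A\omega=0$ we get $D_A\alpha\in\R\alpha$, so $A$ preserves $H=\ker\alpha$. Restricting (\ref{eq:incl}) to $H$ gives $D_{A|_H}\La^2H^*\subset\R\,\sigma|_H$. By the bound $R\geq2$ of Lemma \ref{lem:A}, $A|_H=0$. So $A$ has rank one.
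\end{proof}

Suppose that $\R v$ is an ideal for \emph{every} regular pair $(\omega,v)$. The weight $\lambda$ depends continuously on $v$, and $\lambda(x)$ is an eigenvalue of $\ad_x$. So $\lambda$ is locally constant on the set of regular pairs, and Lemma \ref{lem:var} yields
\begin{equation}\label{eq:W}
\dim\iota_vL\leq\dim W_\lambda-1.
\end{equation}

\subsection{Proof of the classification in degrees at least four}

\begin{proof}[Proof of Theorem \ref{th:exact} for $k\geq4$]
Under (E1) all exact forms are degenerate, by Lemma \ref{lem:common}. The exact $k$-forms on $\mathfrak{aff}\oplus\R^{n-2}$ are the products of the area form of $\mathfrak{aff}$ with the $(k-2)$-forms $\gamma$ on $\R^{n-2}$. Such a product is nondegenerate if and only if $\gamma$ is. By Lemma \ref{lem:exist}, this can be achieved except under (E2). So the theorem holds when $\dim\g'\leq1$ or (E1) is satisfied.

Assume now that $\dim\g'\geq2$, that (E1) fails, and that all elements of $L=B^k$ are degenerate. We derive a contradiction. By Lemma \ref{lem:common}, $\iota_vB^k\neq0$ for all $v\neq0$. By (\ref{eq:DA}) and Lemma \ref{lem:A}, this space has dimension at least two if $A_v\neq0$. By (\ref{eq:Db}) and Lemma \ref{lem:b}, it has dimension at least $\binom{n-4}{k-3}\geq n-4\geq2$ if $A_v=0$. Lemma \ref{lem:biv} therefore excludes $k=n-2$.

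Thus $k\leq n-3$ and $n\geq7$. Let $(\omega,v)$ be any regular pair. By Proposition \ref{prop:ideal}, $v$ has a weight $\lambda$. Put $r=\dim W_\lambda$ and $\overline W=W_\lambda/\R v$. By (\ref{eq:W}),
\begin{equation}\label{eq:chain}
n-4\leq\binom{n-4}{k-3}\leq\dim\iota_vB^k\leq r-1,\qquad\text{so that}\qquad r\geq n-3\geq k.
\end{equation}

\emph{Non-zero weight.} Suppose that $\lambda(e)=1$ for some $e$. For $\zeta\in\La^{k-2}U^*$ and $w_i\in\overline W$,
\[
(d\zeta-\lambda\wedge\zeta)(e,w_1,\ldots,w_{k-2})=-(k-1)\,\zeta(w_1,\ldots,w_{k-2}).
\]
So the kernel of $d-\lambda\wedge$ on $\La^{k-2}U^*$ lies in $K=\{\zeta\mid\zeta|_{\overline W}=0\}$, which has codimension $\binom{r-1}{k-2}$. By (\ref{eq:Db}) and (\ref{eq:chain}), $\binom{r-1}{k-2}\leq r-1$. As $r\geq k\geq4$, this forces $r=k$. Then $k=n-3$, and (\ref{eq:chain}) gives $\binom{n-4}{2}\leq n-4$. Hence $n=7$, $r=k=4$, and the kernel is equal to $K$.

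Choose $w\in W_\lambda$ and $\theta\in U^*$ with $\theta(w)=1$. For $\xi\in W_\lambda^\circ$ one has $\theta\wedge\xi\in K$, and (\ref{eq:shift}) with $c=1$ gives $d\xi=2\lambda\wedge\xi$. If $\lambda,\xi,\xi'$ is a basis of $W_\lambda^\circ$, then $\xi\wedge\xi'\in K$, but
\[
(d-\lambda\wedge)(\xi\wedge\xi')=3\lambda\wedge\xi\wedge\xi'\neq0.
\]
This contradiction shows that all regular pairs have weight zero.

\emph{Zero weight.} Now $W_\lambda=\z$. Since $2\leq\dim\g'\leq\binom{n-r}{2}$, (\ref{eq:chain}) gives $r=n-3$, $\dim\g'\leq3$, $k=4$, and $\dim\iota_vB^4=n-4\geq3$. By Lemma \ref{lem:var}, $\g'$ cannot contain the vectors of all regular pairs. So we may assume that $v\notin\g'$. Then the Lie algebra $U$ has $\dim U'\geq2$, and $\overline W$ is a central subspace of dimension $n-4$ and codimension three.

By duality, $\iota_vB^4=d\La^2U^*$ has the same dimension as the span $I\subset\La^2U$ of the elements
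\begin{equation}\label{eq:cyc}
[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y,\qquad x,y,z\in U.
\end{equation}
This span contains $U'\wedge\overline W$. If some $a\in U'$ lies outside $\overline W$, then $a\wedge\overline W$ has dimension $n-4$, and it does not contain $a'\wedge\overline W$ for $a'\in U'\setminus\R a$. If $U'\subset\overline W$, then $U'\wedge\overline W\subset\La^2\overline W$ has dimension at least $(n-5)+(n-6)\geq n-4$. In this case (\ref{eq:cyc}) lies outside $\La^2\overline W$ when $x,y,z$ span a complement of $\overline W$. Either way $\dim I>n-4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed} for $k\geq4$]
Condition (C1) is sufficient by Proposition \ref{prop:heis}. Conversely, let all closed $k$-forms be degenerate. Then $k\leq n-3$ by Proposition \ref{prop:n-2}. By Theorem \ref{th:exact}, $\g$ is almost Abelian or extended Heisenberg. Propositions \ref{prop:aa} and \ref{prop:heis} leave only (C1).
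\end{proof}

\section{Forms of degree three}\label{sec:three}

In degree three, a vector in a generic kernel need not span an ideal. We treat this possibility first, using the curves of regular pairs given by Lemma \ref{lem:var}.

\subsection{Kernels and one-dimensional ideals}

In the next two propositions $n\geq6$, the space $L$ is $B^3$ or $Z^3$, and all its elements are assumed to be degenerate.

\begin{proposition}\label{prop:nonideal}
If $\R v$ is not an ideal for some regular pair $(\omega,v)$, then $\dim\iota_vL\geq n-3$, and $\g$ is almost Abelian or extended Heisenberg.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ideal}, $A_v$ has rank one. So $\p=\{x\mid[x,v]\in\R v\}$ is a hyperplane, say $\p=\ker\alpha$. Choose $e$ with $\alpha(e)=1$ and put $u=[v,e]\notin\R v$. Define $\lambda\in\p^*$ by $[x,v]=\lambda(x)v$. Let $T$ be as in Lemma \ref{lem:var}.

\emph{Step 1: $\omega$ is divisible by $\alpha$.} By (\ref{eq:DA}), $\iota_vL=\iota_T\omega$ contains the space $\alpha\wedge\langle u,v\rangle^\circ$, of dimension at least $n-3$. Hence
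\[
T_0=\{w\in\g\mid\iota_w\omega\in\alpha\wedge\langle u,v\rangle^\circ\}\subset T
\]
has dimension at least $n-2\geq4$. If $\iota_w\omega=\alpha\wedge\xi\neq0$, then $\iota_w(\alpha\wedge\xi)=0$ gives $\alpha(w)=0$. Such vectors span $T_0$. Thus $T_0$ is a subspace of $\p$ of codimension at most one, and it lies in the kernel of $\omega|_\p$. So $\omega|_\p=0$. Writing $\sigma=\iota_e\omega$, we get
\begin{equation}\label{eq:div}
\omega=\alpha\wedge\sigma,\qquad(\iota_w\omega)|_\p=\alpha(w)\,\sigma|_\p,\quad\forall w\in\g.
\end{equation}

\emph{Step 2: the bracket on $\p$.} For $\beta\in\La^2\g^*$ and $x,y\in\p$,
\begin{equation}\label{eq:dbeta}
d\beta(v,x,y)=\beta\big(v,[x,y]+b_\lambda(x,y)\big).
\end{equation}
Since $\iota_vd\beta\in\iota_T\omega$, this two-form on $\p$ is a multiple of $\sigma|_\p$. The covector $\beta(v,\cdot)$ is an arbitrary element of $U^*$. So there is a $z\in\g$ such that
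\begin{equation}\label{eq:z}
[x,y]+b_\lambda(x,y)\in\sigma(x,y)z+\R v,\qquad\forall x,y\in\p.
\end{equation}

\emph{Step 3: $\ad_v$ has rank one.} Let $w\in T$, and let $(\omega_t,v_t)$ be a curve of regular pairs through $(\omega,v)$ with $\dot v_0=w$. By Proposition \ref{prop:ideal}, $v_t\wedge[v_t,x]\wedge[v_t,e]=0$ for all $x$. For $x\in\p$, the derivative at $t=0$ is $v\wedge([w,x]+\lambda(x)w)\wedge u=0$. In other words,
\[
[x,w]-\lambda(x)w\in\langle u,v\rangle,\qquad\forall x\in\p,\ \forall w\in T.
\]
Taking $x=w\in T_0\setminus\langle u,v\rangle$ shows that $\lambda$ vanishes on $T_0$. Comparison with (\ref{eq:z}) then gives $2\lambda(x)w\in\langle u,v,z\rangle$ for all $x\in\p$ and $w\in T_0$. As $\dim T_0\geq4$, we obtain $\lambda=0$. So $\ad_v$ has rank one.

\emph{Step 4: conclusion.} The previous steps apply to every regular pair near $(\omega,v)$, since $A_v\neq0$ is an open condition. Hence $[v_t,x]\wedge[v_t,e]=0$ for small $t$. For $x\in\p$, the derivative at $t=0$ is $[w,x]\wedge u=0$. Thus $[T,\p]\subset\R u$. Since $T_0$ has codimension at most one in $\p$, also $[\p,\p]\subset\R u$.

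If $T\not\subset\p$, it follows that $\g'=\R u$. If $T\subset\p$, then $\iota_vL$ vanishes on $\p$ by (\ref{eq:div}), and (\ref{eq:dbeta}) gives $[\p,\p]\subset\R v$. Then $\p$ is Abelian. If it is an ideal, $\g$ is almost Abelian. If it is not, choose $x\in\p$ with $\alpha([x,e])=1$. For all $y\in\p$,
\[
[y,e]=[y,[x,e]]=[x,[y,e]]=\alpha([y,e])\,[x,e],
\]
so $\dim\g'=1$ (cf.\ \cite{BC}). By Section \ref{sec:forms}, a Lie algebra with $\dim\g'=1$ is almost Abelian or extended Heisenberg.
\end{proof}

For a weight $\lambda$, let $S_\lambda\subset\g$ be the span of the vectors $[x,y]+b_\lambda(x,y)$. Then $S_0=\g'$. If $\lambda\neq0$, then $W_\lambda\subset S_\lambda$, because $[e,w]+b_\lambda(e,w)=2w$ when $\lambda(e)=1$ and $w\in W_\lambda$. By (\ref{eq:Db}),
\begin{equation}\label{eq:S}
\dim\iota_vB^3=\dim(S_\lambda+\R v)-1,\qquad0\neq v\in W_\lambda.
\end{equation}

\begin{proposition}\label{prop:ideal3}
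If $\R v$ is an ideal for all regular pairs $(\omega,v)$, then either $\g\simeq\g_A$ with $A^2=\Id$, or the kernels of all regular elements of $L$ lie in $\z$.
\end{proposition}

\begin{proof}
If a regular pair has weight $\lambda\neq0$, then (\ref{eq:W}) and (\ref{eq:S}) give $S_\lambda=W_\lambda$. Apply Lemma \ref{lem:rec} with $W_0=W_\lambda$ and $c=1$.
\end{proof}

It remains to control central vectors.

\begin{lemma}\label{lem:central}
Let $C\subset\z$ be a subspace. There is an $\omega\in B^3$ with $C\cap\ker\omega=0$ if and only if $\dim C\leq\dim\g'$ and, in the case $C=\g'$, this dimension is even.
\end{lemma}

\begin{proof}
For central $w$ one has $d\beta(w,x,y)=\beta(w,[x,y])$, so
\begin{equation}\label{eq:central}
\z\cap\ker d\beta=\{w\in\z\mid\beta(w,\g')=0\}.
\end{equation}
We thus need a two-form $\beta$ that induces an injection $C\to(\g')^*$. The stated conditions are clearly necessary. Assume them, and put $C_0=C\cap\g'$. Let $c_1,\ldots,c_a$ and $y_1,\ldots,y_l$ be bases of complements of $C_0$ in $C$ and in $\g'$, so that $a\leq l$.

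If $\dim C_0$ is even, take $\beta$ symplectic on $C_0$ and put $\beta(c_i,y_i)=1$ for $i\leq a$. If $\dim C_0$ is odd, then $l\geq1$. Write $C_0=C_1\oplus\R c_0$ and take $\beta$ symplectic on $C_1$. Put $\beta(c_0,y_1)=1$, $\beta(c_1,c_0)=1$ if $a\geq1$, and $\beta(c_i,y_i)=1$ for $2\leq i\leq a$. In both cases, set all other pairings equal to zero and extend $\beta$ to $\g$.
\end{proof}

\subsection{Closed three-forms}

\begin{lemma}\label{lem:Z2}
Every Lie algebra $\h$ satisfies $\dim Z^2(\h)\geq\dim\h-1$.
\end{lemma}

\begin{proof}
If $\h'=\h$, then $d$ is injective on $\h^*$. Otherwise, let $\theta\neq0$ be a closed one-form and put $d_t=d+t\theta\wedge$, so that $d_t^2=0$. For large $t$, the rank of $d_t$ on $\h^*$ is at least that of $\theta\wedge$, namely $\dim\h-1$. So the kernel of $d_t$ on $\La^2\h^*$ has dimension at least $\dim\h-1$. This condition is given by the vanishing of polynomials in $t$, and hence it also holds for $t=0$.
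\end{proof}

\begin{proof}[Proof of Theorem \ref{th:closed} for $k=3$]
Conditions (C1) and (C2) are sufficient by Propositions \ref{prop:heis} and \ref{prop:aa}. Under (C3), a closed three-form is $d\beta+\gamma$ with $\gamma\in\La^3(\g')^\circ$. By (\ref{eq:central}), its kernel contains that of $\beta|_{\g'}$, which is not zero.

Conversely, let all elements of $L=Z^3$ be degenerate. Then $n\geq6$ by Proposition \ref{prop:n-2}. If $\g$ is almost Abelian or extended Heisenberg, Propositions \ref{prop:aa} and \ref{prop:heis} give (C2) or (C1). Assume that it is neither. By Propositions \ref{prop:nonideal} and \ref{prop:ideal3}, the kernels of all regular forms lie in $\z$.

Suppose that $v\notin\g'$ for some regular pair. Choose $\theta\in(\g')^\circ$ with $\theta(v)=1$. Then $\theta\wedge Z^2(\g/\R v)\subset Z^3$, so $\dim\iota_vL\geq n-2$ by Lemma \ref{lem:Z2}. By (\ref{eq:W}), $\dim\z\geq n-1$, so $\g$ is Abelian, which has been excluded.

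Thus the kernels of all regular forms lie in $C=\z\cap\g'$. By density, the kernel of every closed three-form meets $C$ non-trivially. Lemma \ref{lem:central} shows that $C=\g'$ and that its dimension is odd.

It remains to compute $Z^3$. The maps $\g'\to\La^2\g^*$, $w\mapsto\iota_w\eta$, with $\eta\in Z^3$, form a linear space without injective elements. Given $0\neq v\in\g'$, choose $\beta$ so that $\beta|_{\g'}$ has kernel $\R v$. By (\ref{eq:central}), $d\beta$ and $v$ define a regular pair for this space. Fix $\eta\in Z^3$. Lemma \ref{lem:var} gives a $w\in\g'$ such that
\[
\eta(v,x,y)=d\beta(w,x,y)=\beta(w,[x,y]),\qquad\forall x,y\in\g.
\]
So, for each $v\in\g'$, there is a $\varphi_v\in(\g')^*$ with $\eta(v,x,y)=\varphi_v([x,y])$ and $\varphi_v(v)=0$. It is unique, and hence linear in $v$. Thus $(v,v')\mapsto\varphi_v(v')$ is a two-form on $\g'$. If $\beta'\in\La^2\g^*$ extends it, then $\iota_v(\eta-d\beta')=0$ for all $v\in\g'$. Therefore $\eta\in B^3+\La^3(\g')^\circ$, and (C3) holds.
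\end{proof}

\subsection{Exact three-forms}

\begin{proof}[Proof of Theorem \ref{th:exact} for $k=3$]
Condition (E3) is sufficient by Lemma \ref{lem:central}. By (\ref{eq:aa}) and Lemma \ref{lem:exist}, $\g_A$ has an exact nondegenerate three-form if and only if $D_A\sigma$ is nondegenerate for some $\sigma\in\La^2\ab^*$. So (E4) is sufficient.

We next settle the Lie algebras $\g_A$ with $A^2=c\,\Id$. Let $c\neq0$. After complexification, the forms $D_A\sigma$ are exactly the direct sums of two-forms on the eigenspaces of $A$. So the polynomial $\sigma\mapsto\det D_A\sigma$ vanishes identically if and only if some eigenspace has odd dimension. In particular, (E5) is sufficient. Let $c=0$ and suppose that (E3) fails. Then $A\neq0$ and $\g'=\im A\subset\ker A=\z$, so these spaces coincide and have even dimension. If $\sigma$ is nondegenerate on $\im A$, then $D_A\sigma$ vanishes on $\im A$ and pairs it perfectly with $\ab/\im A$. So $D_A\sigma$ is nondegenerate.

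Now let all elements of $L=B^3$ be degenerate, and suppose that (E3) and (E4) fail. Then $\g$ is neither Abelian nor extended Heisenberg. By the last paragraph, it is enough to show that $\g\simeq\g_A$ with $A^2$ scalar.

Let $n=5$. If $\iota_vL=0$ for some $v\neq0$, Lemma \ref{lem:common} gives $A=\operatorname{diag}(1,1,1,-1)$. Otherwise, take $F$ as in Lemma \ref{lem:biv}. By (\ref{eq:DA}) and Lemma \ref{lem:A}, every line in $F$ is an ideal, so $F\subset W_\lambda$ for a single $\lambda$. By (\ref{eq:S}), $\dim(S_\lambda+\R v)=2$ for all non-zero $v\in F$. Hence $F\not\subset S_\lambda$ and $\dim S_\lambda=1$. Then $\lambda=0$ and $\dim\g'=1<\dim\z$, which is (E3).

Let $n\geq6$. By Lemma \ref{lem:central}, the kernel of some regular form meets $\z$ trivially. If $\R v$ is an ideal for all regular pairs, Proposition \ref{prop:ideal3} finishes the proof. Otherwise, let $(\omega,v)$ be a regular pair for which it is not. By Proposition \ref{prop:nonideal}, $\g=\g_A$ and $\dim\iota_vL\geq n-3$. Moreover, $n$ is odd. Write $\omega=\alpha\wedge\sigma$ as in (\ref{eq:aa}). Then $\sigma\neq0$, and $\ker\omega$ is the kernel of $\sigma$ in $\ab$, which has even dimension.

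Choose $v'\in\ker\omega\setminus\R v$. Lemma \ref{lem:var} gives $\iota_{v'}\iota_vL=0$. By (\ref{eq:aa}), this means that $Av\wedge v'+v\wedge Av'=0$. So $A$ preserves the plane $\langle v,v'\rangle$ and is traceless on it, whence $A^2v=cv$ for some $c$. The same holds for all nearby regular pairs, with the same $c$, because $A^2$ has finitely many eigenvalues. By Lemma \ref{lem:var}, $\ker(A^2-c\,\Id)$ contains $T$, and $\dim T\geq(n-3)+2=\dim\ab$. Hence $A^2=c\,\Id$.
\end{proof}

\begin{example}
The control system on $\R^5$ of \cite[Example 4.6]{GLMV} has a nilpotent Vessiot--Guldberg Lie algebra with $\dim\z=2$ and $\dim\g'=3$. None of (E3)--(E5) holds. This accounts for the exact multisymplectic three-form found in \cite[Example 4.10]{GLMV}.\demo
\end{example}

\section{Non-transitive systems and diagonal prolongations}

The obstructions of Theorem \ref{th:closed} disappear locally when there is a direction transverse to the orbits.

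\begin{theorem}\label{th:free}
Let $(N,X,V)$ be a Lie system with $\dim V<n$, and let the evaluation map $V\to\mathrm{T}_xN$ be injective at a point $x$. For each $3\leq k\leq n-2$, some neighbourhood of $x$ carries a multisymplectic $k$-form for which all elements of $V$ are Hamiltonian.
\end{theorem}

\begin{proof}
Put $s=n-\dim V$, and let $G$ be a Lie group with Lie algebra $V$. The local action of $G$ and a transversal to the orbit of $x$ identify a neighbourhood of $x$ with a neighbourhood of the unit in $G\times\R^s$. The elements of $V$ become the left-invariant vector fields of $G$. The coordinates $y^1,\ldots,y^s$ of $\R^s$ and the right-invariant forms on $G\times\R^s$ are then invariant under $V$.

We claim that $E=V\oplus\R^s$ has a nondegenerate $k$-form $\omega$ whose restriction $\omega_0$ to $V$ is closed. Apply Lemma \ref{lem:exist} with $\alpha=dy^1$. Unless $k=3$ and $n$ is even, it gives an $\omega$ with $\omega_0=0$. In the remaining case we need a non-zero three-form $\tau$ on $\ker\alpha$ whose restriction to $V$ is closed. If $s\geq2$, take $\tau$ divisible by $dy^2$. If $s=1$, note that $Z^3(V)\neq0$: this is obvious for Abelian $V$ and follows from Lemma \ref{lem:b} otherwise.

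Write $\omega=\omega_0+\sum_ady^a\wedge\omega_a$, and extend $\omega_0,\ldots,\omega_s$ to right-invariant forms. Then
\[
\Theta=\omega_0+d\Big(\sum_{a=1}^sy^a\omega_a\Big)
\]
is closed and invariant under $V$, and $\Theta_x=\omega$. On a small ball around $x$ it is nondegenerate, and the closed forms $\iota_Y\Theta$, $Y\in V$, are exact.
\end{proof}

The \emph{diagonal prolongation} $X^{[\ell]}$ is the system on $N^\ell$ formed by $\ell$ copies of $X$. Superposition rules are computed from such prolongations \cite{CGM07}.

\begin{corollary}\label{cor:prol}
Let $(N,X,V)$ be any Lie system and let $\ell>\dim V$. On a non-empty open subset of $N^\ell$, the prolongation $X^{[\ell]}$ is a multisymplectic Lie system of every degree $3\leq k\leq\ell n-2$.
\end{corollary}

\begin{proof}
Choose points of $N$ one at a time, each lowering the dimension of the subspace of $V$ that vanishes at all the points chosen so far. After at most $\dim V$ steps this subspace is zero. Complete these points to a point of $N^\ell$ and apply Theorem \ref{th:free}.
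\end{proof}

\section{Conclusions and outlook}

The volume form of a locally automorphic Lie system on a simply connected manifold is accompanied by compatible multisymplectic forms of all degrees $3\leq k\leq n-2$, with exactly the exceptions (C1)--(C3). Nondegeneracy is a Zariski-open condition, so outside these exceptions a generic solution of the linear system $d\omega=0$ provides such a form. Its coordinate expression is obtained from the Lie symmetries of the system, as in \cite{GLMV}.

Two problems are not addressed here. The first is degree two, that is, the classification of symplectic Lie algebras. The second concerns transitive Lie systems with non-zero isotropy, before any prolongation. Their invariant forms are relative Chevalley--Eilenberg cochains. Lemma \ref{lem:var} still applies to them, but the estimates (\ref{eq:DA}) and (\ref{eq:Db}) would have to take the isotropy representation into account.

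\appendix
\section*{Appendix: proof of Lemmas \ref{lem:A} and \ref{lem:b}}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Suppose first that $U$ has a basis $e_1,\ldots,e_q$ with $Ae_1=e_3$ and $Ae_2=e_4$. Put $g_t=\operatorname{diag}(1,1,t^2,t^2,t,\ldots,t)$. As $t\to\infty$, the maps $t^{-2}g_tAg_t^{-1}$ tend to the map $A_0$ with $A_0e_1=e_3$, $A_0e_2=e_4$, and $A_0e_i=0$ for $i\geq3$. The rank cannot increase in the limit, so $R\geq\dim D_{A_0}\La^jU^*$. On the exterior algebra of $\langle e^1,\ldots,e^4\rangle$, the operator $D_{A_0}$ has rank two in each of the degrees $1,2,3$. It kills $e^5,\ldots,e^q$. This gives (c).

Suppose now that $x,y,Ax,Ay$ are linearly dependent for all $x,y$. We claim that $A-c\,\Id$ has rank at most one for some $c$. If $A$ is not scalar, there is a plane $P=\langle x_0,Ax_0\rangle$, and $Ay\in P+\R y$ for all $y\notin P$. For $p\in P$, it follows that $Ap=A(y+p)-Ay\in P+\R y$ for all $y\notin P$. As $\dim U/P\geq2$, we get $AP\subset P$. The map induced on $U/P$ preserves every line, so it is a scalar $c$. Thus $B=A-c\,\Id$ takes values in $P$. If $B$ had rank two, then for generic $x,y$ the vectors $Bx,By$ would span $P$ and $x,y$ would be independent modulo $P$. This contradicts our assumption and proves the claim.

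If $c\neq0$, then $D_A=-jc$ on $\La^j(\im B)^\circ$, which gives (b). If $c=0$, then $A=\alpha\otimes u$ and $D_A=-\alpha\wedge\iota_u$, which gives (a). In all three cases $R\geq2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:b}]
Suppose that $U$ has a basis with $b(e_1,e_2)=e_3$, and put $g_t=\operatorname{diag}(1,1,t^2,t,\ldots,t)$. As $t\to\infty$, the maps $t^{-2}g_tb(g_t^{-1}\cdot,g_t^{-1}\cdot)$ tend to $b_0=(e^1\wedge e^2)\otimes e_3$. The space $\delta_{b_0}\La^jU^*=e^1\wedge e^2\wedge\La^{j-1}\langle e^4,\ldots,e^q\rangle$ has dimension $\binom{q-3}{j-1}$, and the bound follows.

Otherwise $b(x,y)\in\langle x,y\rangle$ for all $x,y$. Then $b=b_\nu$ for some $\nu\neq0$, as Milnor observed for Lie brackets \cite{Mi}. Indeed, $b(x,\cdot)$ induces a scalar $\nu(x)$ on $U/\R x$, and $\nu(x)=\operatorname{Tr}b(x,\cdot)/(q-1)$ is linear in $x$. By (\ref{eq:bnu}), $\dim\delta_b\La^jU^*=\binom{q-1}{j}\geq\binom{q-3}{j-1}$.
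\end{proof}

\end{document}
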